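\documentclass[a4paper,11pt]{article}

\usepackage{a4wide, amsmath, amssymb, mathtools, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ad}{\mathbf{A}_{\Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CBT}{C_{\textup{BT}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
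\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Eff}{Eff}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{\sffamily\bfseries A short proof that the Batyrev--Tschinkel constant\\ can be too small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Koymans, Rome and Santens showed that certain products of $k$ conic bundles have more rational points than Batyrev and Tschinkel predict, provided that $k$ is large. We give a short proof, valid for all $k\geq5$. It also yields a terminal Fano counterexample with explicit equations.
\end{abstract}

\section{Introduction}
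For a smooth Fano variety, the conjecture of Manin and Peyre \cite{Peyre} predicts the number of rational points of bounded anticanonical height, including the leading constant. Batyrev and Tschinkel \cite{BT} proposed a formula that allows mild singularities. We use the version of their proposal given by Chan, Koymans, Rome and Santens \cite[Conjecture 1.1]{CKRS}. For a variety $V$ over $\Q$ with a height $H$, and for $\Omega\subset V(\Q)$, put
\[
N_\Omega(B)\coloneqq\#\{P\in V(\Q)\setminus\Omega: H(P)\leq B\}.
\]

\begin{conjecture}\label{conj}
Suppose that $V$ is a terminal $\Q$-Gorenstein Fano variety, that its smooth locus $U$ is geometrically simply connected, and that $V(\Q)$ is not thin. Let $H$ be an anticanonical height. Then some thin set $\Omega$ satisfies
\[
N_\Omega(B)\sim \CBT B(\log B)^{\rk\Pic U-1},\qquad
\CBT\coloneqq\frac{\alpha(U)\,\#\HH^1(\Q,\Pic U_{\Qbar})\,\tau(\overline{U(\Q)})}{(\rk\Pic U-1)!}.
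\]
\end{conjecture}

Here $\alpha(U)$ is the effective cone constant, $\tau$ is the Tamagawa measure, and the closure is taken in $U(\Ad)$. We recall $\alpha$ and $\tau$ in \eqref{eq:alpha} and \eqref{eq:tau}.

This conjecture was disproved in \cite{CKRS}, and our aim is to simplify the proof. Let $k\geq2$ and $n\geq4k$. For $\bt=(t_1,\dots,t_n)$ and $1\leq i\leq k$, write
\[
a_i=t_{4i-3}t_{4i-2},\qquad b_i=t_{4i-1}t_{4i},\qquad c_i=a_ib_i,\qquad D=c_1\cdots c_k,\qquad d_i=D/c_i.
\]
Let $V_{k,n}$ be the fibre product over $\PP^{n-1}$ of the conic bundles
\begin{equation}\label{eq:conics}
Q_i\coloneqq a_iX_i^2-d_iY_i^2+b_iZ_i^2=0\qquad(1\leq i\leq k);
\end{equation}
the ambient space is described in Section \ref{s:geometry}. A rational point is represented by primitive integer vectors $\bt$ and $\bx_i=(X_i,Y_i,Z_i)$. With $|\bt|=\max_r|t_r|$, its anticanonical height is
\begin{equation}\label{eq:height}
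H=|\bt|^{n}\prod_{i=1}^k\lVert\bx_i\rVert_{\bt},\qquad
\lVert(X,Y,Z)\rVert_{\bt}\coloneqq\max\big(|\bt|^{1-2k}|X|,\ |\bt|^{-2}|Y|,\ |\bt|^{1-2k}|Z|\big).
\end{equation}
For $n=4k$ these are the variety $V_k$ and the height of \cite{CKRS}. For $n>4k$ the last coordinates of $\bt$ do not occur in the equations. In all cases $\rk\Pic U=k+1$.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $n\geq4k$, let $\Omega\subset V_{k,n}(\Q)$ be thin, and let
\[
0<\kappa<\kappa_{k,n}\coloneqq2^{k(k-1)/2}\,\frac{n-2k}{n+208k(k-1)}.
\]
Then $N_\Omega(B)>\kappa\,\CBT B(\log B)^k$ for all sufficiently large $B$.
\end{theorem}

The two parts of the following corollary contain Theorem 1.3 and Corollary 1.4 of \cite{CKRS}, respectively.

\begin{corollary}\label{cor:main}\hfill
\begin{enumerate}
\item For every $k\geq5$ and every thin set $\Omega\subset V_k(\Q)$, we have $N_\Omega(B)>2\CBT B(\log B)^k$ for all sufficiently large $B$.
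\item The variety $V_{5,46}$ is Gorenstein and satisfies all the hypotheses of Conjecture \ref{conj}. For every thin set $\Omega\subset V_{5,46}(\Q)$, we have $N_\Omega(B)>8\CBT B(\log B)^5$ for all sufficiently large $B$.
\end{enumerate}
\end{corollary}

\begin{remark}
Loughran--Santens \cite{LS} and the authors of \cite{CKRS} suggest that the leading constant should involve the whole Brauer group. As $n\to\infty$, the number $\kappa_{k,n}$ tends to $2^{k(k-1)/2}$, which is the order given in \cite{CKRS} for the transcendental Brauer group of the smooth locus of $V_k$. We prove no upper bound for $N_\Omega(B)$, and we have not optimised the number $208$.
\end{remark}

\subsection{Relation to earlier work}
The equations \eqref{eq:conics}, the height, and the insight that Brauer classes cause the excess of points are due to \cite{CKRS}. So is the plan of counting on each fibre and then summing over the base with a bilinear estimate for Jacobi symbols. (For conic bundle surfaces, lower bounds were obtained fibre by fibre in \cite{FLS}.) No result of \cite{CKRS} is assumed here. The savings come from three changes.

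First, we do not expand the character sum all at once. We show that its summand is a product of $k(k+1)/2$ two-variable divisor sums, one for each member of an explicit list of quaternion algebras. Hilbert reciprocity gives each divisor sum a symmetry, so that on average it is twice a short sum. We shorten the factors one at a time, as in the usual proof of the counting lemma for graphs \cite{LSz}. This replaces the analysis of linked indices and blocking sets in \cite[\S7]{CKRS}. The same list of algebras bounds $\CBT$, so we need not compute a Brauer group, for which \cite{CKRS} relies on \cite{CKR}. Our treatment of a single factor is in the tradition of Friedlander--Iwaniec \cite{FI}.

Second, our lower bound is an exact multiple of a Tamagawa volume, which cancels against the volume in $\CBT$. We therefore never estimate a density at a small prime or at the real place, and nothing needs to be uniform in $k$. This removes \cite[\S\S5--6]{CKRS}. We avoid the thin set by congruence conditions, so no upper bound for its points is required.

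Third, the unused coordinates of $\bt$ make $-K_V$ ample once $n$ is large, and terminality can be read off from the equations. In \cite[\S8]{CKRS}, terminality is deduced from $p$-adic integrals and the Weil conjectures. The Fano example there comes from the minimal model program, and the height then has to be transferred to it.

\subsection*{Layout of the paper}
Section \ref{s:geometry} contains the geometry, and Section \ref{s:tamagawa} bounds $\CBT$. Points on one conic are counted in Section \ref{s:conics}. The main step is the average over the base in Section \ref{s:sum}. Section \ref{s:end} puts the pieces together. Throughout, $V=V_{k,n}$, its smooth locus is $U$, and implied constants may depend on $k$ and $n$.

\section{Geometry of the varieties}\label{s:geometry}
\subsection{Construction}
Let $\mathcal T$ be the quotient of $(\AAA^n\setminus0)\times(\AAA^3\setminus0)^k$ by the action of $\Gm^{k+1}$ given by the grading
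\[
\deg t_r=h,\qquad\deg Y_i=L_i,\qquad\deg X_i=\deg Z_i=L_i+(2k-3)h.
\]
It is a $(\PP^2)^k$-bundle over $\PP^{n-1}$, and we identify $h,L_1,\dots,L_k$ with divisor classes on it. The form $Q_i$ has degree $2L_i+(4k-4)h$. We define $V\subset\mathcal T$ by \eqref{eq:conics} and write $\pi\colon V\to\PP^{n-1}$ for the projection. The same equations give a model over $\Z$, which we use to reduce points modulo integers. We call $t_{4i-3},\dots,t_{4i}$ the $i$-th \emph{block} of variables.

\begin{lemma}\label{lem:basic}
The variety $V$ is geometrically integral, normal and Gorenstein, of dimension $n-1+k$. The map $\pi$ is smooth outside a subset of $V$ of codimension at least $2$. We have $-K_V=(n-2k)h+\sum_iL_i$, and this class is ample if $n>2k^2-k$.
\end{lemma}

\begin{proof}
Consider the stratum of $\PP^{n-1}$ on which exactly $\ell$ of $t_1,\dots,t_{4k}$ vanish. For $Q_i$ to vanish identically, two variables in the $i$-th block and one outside it must be zero. So the fibres have dimension $k$ if $\ell\leq2$, and at most $k+\lfloor\ell/2\rfloor$ in general. The preimage of the stratum thus has dimension at most $n-1+k-\min(\ell,2)$. On the other hand, every component of $V$ has dimension at least $n-1+k$.

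The fibres are products of smooth conics if $\ell=0$, and products of pairs of distinct lines if $\ell=1$. Hence $V$ is a geometrically irreducible complete intersection in $\mathcal T$, and $\pi$ is smooth in codimension $1$. It follows that $V$ is Gorenstein and normal, and adjunction gives $K_V$.

The sections $X_i$, $Z_i$, $t_r^{2k-3}Y_i$ generate $L_i+(2k-3)h$. Together with $\pi$, these $k$ linear systems map $\mathcal T$ injectively, hence finitely, to a product of projective spaces. Therefore
\[
-K_V=(n-2k^2+k)h+\sum_i\big(L_i+(2k-3)h\big)
\]
is ample when the first coefficient is positive.
\end{proof}

\subsection{Divisors and quaternion algebras}
Put $\varepsilon=(-1)^{k-1}$. The proof is organised around the following set of pairs of monomials:
\[
\Gamma\coloneqq\{(\varepsilon a_i,\varepsilon b_i):1\leq i\leq k\}\cup\{(-c_i,-c_j):1\leq i<j\leq k\},\qquad m\coloneqq\#\Gamma=\tfrac12k(k+1).
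\]
If $t_r$ occurs in one entry of a pair, we say that the other entry is \emph{opposite} to $t_r$. Each $t_r$ with $r\leq4k$ has $k$ opposite monomials. For example, if $t_r$ occurs in $a_i$, they are $\varepsilon b_i$ and the $-c_j$ with $j\neq i$. They have two properties.
\begin{enumerate}
\item[(O1)] The monomials opposite to $t_r$ involve pairwise disjoint sets of variables.
\item[(O2)] Over $t_r=0$, each of the $k$ conics becomes a pair of lines, defined by the square root of a monomial. Modulo squares, these $k$ monomials generate the same group as the monomials opposite to $t_r$.
\end{enumerate}
The first is clear. For the second, suppose by symmetry that $t_r$ occurs in $a_i$. The $j$-th conic splits over $\sqrt{-c_j}$ if $j\neq i$, and the $i$-th splits over the square root of $b_id_i=\varepsilon b_i\prod_{j\neq i}(-c_j)$.

The computation of the Picard group below follows the lines of \cite[\S2.3]{CKRS}.

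\begin{lemma}\label{lem:pic}\hfill
\begin{enumerate}
\item The divisor $D=0$ on $U$ is reduced, and $\Pic U=\Pic U_{\Qbar}$ is free on $h,L_1,\dots,L_k$.
\item The variety $U_{\Qbar}$ is simply connected.
\item For each $(x,y)\in\Gamma$, the quaternion algebra $(x,y)$ lies in $\Br U$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the monomials above have even degree, so they define square classes of rational functions. Let $K=\Qbar(\PP^{n-1})$ and let $V_K$ be the generic fibre of $\pi$ over $K$.

(1) By (O1) and (O2), the square classes that split the $k$ conics over $t_r=0$ are independent in the function field of this hyperplane over $\Qbar$. This has two consequences. First, Galois permutes the $2^k$ components of the fibre transitively, so $\pi^*\{t_r=0\}$ is reduced and geometrically irreducible. In view of Lemma \ref{lem:basic}, every prime divisor that does not dominate $\PP^{n-1}$ is therefore a pullback, and its class is a multiple of $h$. Second, the classes of the $k$ conics are independent in $\Br K$, since these square classes are their residues along $t_r=0$. The group $\Pic V_K$ is the kernel of the map $\Pic(\PP^1)^k=\Z^k\to\Br K$ that sends the basis vectors to the classes of the conics. It is thus $(2\Z)^k$, with basis $L_1,\dots,L_k$. As $h$ is not torsion and all these classes are defined over $\Q$, (1) follows.

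(2) Since $V_K$ is geometrically $(\PP^1)^k$, a connected finite \'etale cover of $U_{\Qbar}$ restricts to $V_K\otimes_KK'$ for a finite extension $K'/K$. Above each codimension $1$ point of $\PP^{n-1}$ there is a point where $\pi$ is smooth, so $K'/K$ is unramified in codimension $1$. Purity of the branch locus and the simple connectedness of $\PP^{n-1}$ give $K'=K$.

(3) The algebra can ramify only along a divisor $t_r=0$ with $t_r\mid xy$, and its residue there is a monomial opposite to $t_r$. In the function field of this divisor of $U$, each pair of lines has a smooth rational point and so is split. By (O2) the residue is trivial. A class with no residues on a smooth variety lies in its Brauer group \cite[Theorem 3.7.3]{CTS}.
\end{proof}

In particular $\HH^1(\Q,\Pic U_{\Qbar})=0$. Since $h$ and the $L_i$ are effective, the dual of the effective cone lies in $\R_{\geq0}^{k+1}$ with respect to the dual basis. Hence
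\begin{equation}\label{eq:alpha}
\alpha(U)\coloneqq\int_{\Eff(U)^\vee}e^{-\langle-K_V,\mathbf y\rangle}\,\dd\mathbf y\leq\frac1{n-2k}.
\end{equation}

\subsection{Singularities}
We bound discrepancies by means of logarithmic forms, as is customary for toric and hypersurface singularities (see \cite{Reid}).

\begin{lemma}\label{lem:terminal}
The variety $V$ is terminal.
\end{lemma}

\begin{proof}
The preimage $\widetilde V$ of $V$ in $(\AAA^n\setminus0)\times(\AAA^3\setminus0)^k$ is locally a product of $V$ with a torus, so it suffices to treat $\widetilde V$. Let $\nu$ be the valuation of a prime divisor on a resolution of $\widetilde V_{\Qbar}$, with centre in the singular locus. Its discrepancy is the order of vanishing of the generator
\[
\eta=\dd t_1\wedge\dots\wedge\dd t_n\wedge\bigwedge_{i=1}^k\left(\frac{X_iY_iZ_i}{a_iX_i^2}\cdot\frac{\dd Y_i}{Y_i}\wedge\frac{\dd Z_i}{Z_i}\right)
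\]
of the canonical sheaf. Up to sign, the $i$-th factor may equally be written with $d_iY_i^2$ or $b_iZ_i^2$ as its denominator, using the logarithmic differentials of the other two variables. A wedge product of logarithmic differentials has at most a simple pole along any divisor. Choosing the denominators of least valuation, and writing $\dd t_r=t_r\cdot\dd t_r/t_r$, we obtain
\[
1+\nu(\eta)\geq\sum_i\lambda_i,\quad\text{where}\quad\lambda_i=\nu(c_iX_iY_iZ_i)-\mu_i,\quad\mu_i=\min\big(\nu(a_iX_i^2),\nu(d_iY_i^2),\nu(b_iZ_i^2)\big).
\]
We must show that $\sum_i\lambda_i\geq2$. The minimum $\mu_i$ is at most the mean of its first and third terms, so the integers $\lambda_i$ satisfy
\begin{equation}\label{eq:lambda}
\lambda_i\geq\tfrac12\nu(c_i)+\nu(Y_i)\geq0.
\end{equation}

Suppose that $\sum_i\lambda_i\leq1$. The singular locus lies in $D=0$, so $\nu(c_j)>0$ for some $j$. By \eqref{eq:lambda}, we have $\nu(c_i)=0$ for $i\neq j$ and $\nu(Y_i)=0$ for all $i$. Thus $\nu(d_jY_j^2)=0$, which gives $\mu_j=0$ and then $\nu(c_j)\leq\lambda_j\leq1$. For $i\neq j$ we now have $\nu(d_iY_i^2)=1$. The equation $Q_i=0$ shows that $\nu(X_i)$ and $\nu(Z_i)$ are not both positive, so $\mu_i=0$ as well. By the Jacobian criterion, $\widetilde V$ is then smooth at the generic point of the centre, a contradiction.
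\end{proof}

\section{The predicted constant}\label{s:tamagawa}
\subsection{Tamagawa measures}
Let $v$ be a place of $\Q$ and let $\bt\in\Q_v^n$ have $D\neq0$. Define $\lVert\cdot\rVert_{\bt,v}$ as in \eqref{eq:height}, using $|\cdot|_v$. The expressions $|\bt|_v^n\prod_i\lVert\bx_i\rVert_{\bt,v}$ have degree $-K_V$, and they form the adelic metric underlying $H$. The conic $C=C_{i,\bt}$ given by $Q_i=0$ carries the measures
\[
\tau_{C,\infty}=\frac{|\omega|_\infty}{\lVert\bx\rVert_{\bt,\infty}},\qquad
\tau_{C,p}=\Big(1-\frac1p\Big)\frac{|\omega|_p}{\lVert\bx\rVert_{\bt,p}},\qquad\text{where }\omega=\frac{Y\dd Z-Z\dd Y}{2a_iX}.
\]
Let $\tau_{\bt,v}$ be the product of these measures over the $k$ conics. By homogeneity, this measure on the fibre of $\pi$ is unchanged when $\bt$ is rescaled.

The Tamagawa measure of $U$ (see \cite{BT,CLT}) is $\tau=\prod_v\tau_v$, where we include the convergence factor $(1-1/p)^{k+1}$ in $\tau_p$. Written as integrals over the fibres of $\pi$, its factors are
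\begin{equation}\label{eq:tau}
\tau_\infty=\frac n2\int_{\cD_\infty}\tau_{\bt,\infty}\,\dd\bt,\qquad\tau_p=\int_{\cD_p}\tau_{\bt,p}\,\dd\bt,
\end{equation}
with $\cD_\infty=[-1,1]^n$ and $\cD_p=\Z_p^n\setminus p\Z_p^n$. Indeed, the measure attached to $|\bt|_v^n$ on $\PP^{n-1}(\Q_v)$ is the image of $\frac n2\dd\bt$ on $\cD_\infty$, or of $(1-1/p)^{-1}\dd\bt$ on $\cD_p$. For rational $\bt$ we also put $\tau_C=\prod_v\tau_{C,v}$ and $\tau_\bt=\prod_v\tau_{\bt,v}$.

\subsection{Local densities}
For an odd prime $p$, let $\cG_p\subset V(\Q_p)$ be the set of points whose primitive representative $\bt$ satisfies $p^2\nmid D$. We shall compute densities only on this set. For $\bt\in\Z_p^n$, put $\sigma_p(\bt)=\tau_{\bt,p}(\cG_p)$ if $p^2\nmid D$, and $\sigma_p(\bt)=0$ otherwise. Define
\[
\theta_p(u)=\begin{cases}1&\text{if }p\nmid u,\\(1+1/p)^{-k}&\text{if }p\parallel u,\\0&\text{if }p^2\mid u.\end{cases}
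\]
We write $(x,y)_v$ for the Hilbert symbol.

\begin{lemma}\label{lem:local}
Let $p$ be odd. Every point of $\cG_p$ has smooth reduction and satisfies $(x,y)_p=1$ for all $(x,y)\in\Gamma$. Moreover,
\begin{align}
\sigma_p(\bt)&=(1-p^{-2})^k\,\theta_p(D)\prod_{\substack{(x,y)\in\Gamma\\p\mid xy}}\big(1+(x,y)_p\big),\label{eq:sigma}\\
\tau_p(\cG_p)&=(1-p^{-2})^k\int_{\Z_p^n}\theta_p(D)\,\dd\bt=1+O(p^{-2}).\label{eq:Gp}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $p^2\nmid D$. Reduction modulo $p^2$ shows that no primitive zero of $Q_i$ reduces to a singular point of the conic over $\FF_p$. By Hensel's lemma, the points above a given smooth $\FF_p$-point have measure $(1-1/p)/p$. If $p\nmid D$, each conic has $p+1$ smooth points and all the symbols are trivial.

If $p\mid t_r$ with $r\leq4k$, a conic has $2p$ smooth points if its two lines are defined over $\FF_p$, and none otherwise. By (O2), all $k$ conics have points exactly when the monomials opposite to $t_r$ are squares modulo $p$. The Legendre symbols of these monomials are the $k$ Hilbert symbols in \eqref{eq:sigma}, and the remaining symbols are trivial. This proves \eqref{eq:sigma} and the first assertion.

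By (O1), the product in \eqref{eq:sigma} has mean $1$ on the set where $p\mid t_r$ and $p^2\nmid D$. Integration gives \eqref{eq:Gp}.
\end{proof}

\begin{lemma}\label{lem:finite}
Each $\tau_v$ is a finite measure, and $\tau_p(U(\Q_p)\setminus\cG_p)\ll p^{-2}$.
\end{lemma}

\begin{proof}
Take a resolution $f\colon V'\to V$ which is an isomorphism over $U$ and for which $f^{-1}(V\setminus U)$ is a divisor. By Lemma \ref{lem:terminal}, $K_{V'}=f^*K_V+E$, where $E$ is an effective integral divisor with support $f^{-1}(V\setminus U)$. Thus $\tau_v=\lVert s\rVert_v\tau_v'$, where $s$ is a section defining $E$ and $\tau'_v$ comes from an adelic metric on $K_{V'}$. Finiteness follows from the compactness of $V'(\Q_v)$.

Let $d=\dim V$ and let $p$ be large. Each residue disc of $V'(\Q_p)$ has $\tau'_p$-measure at most $p^{-d}$. There are $O(p^{d-1})$ discs along $E$, and $\lVert s\rVert_p\leq1/p$ on them. Away from $E$ the divisor $D=0$ is reduced, so it has $O(p^{d-2})$ singular and $O(p^{d-1})$ smooth $\FF_p$-points. In the disc above a smooth point, the condition $p^2\mid D$ has relative measure $1/p$. All three contributions are $O(p^{-2})$.
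\end{proof}

By these two lemmas, $\tau$ is a finite product measure on $\prod_vU(\Q_v)$, it is concentrated on $U(\Ad)$, and it gives positive mass to each non-empty open subset of $U(\Ad)$.

Let $\cM\subset U(\Ad)$ be the set orthogonal to the algebras in $\Gamma$ under the Brauer--Manin pairing. This set is open and closed, and it contains $U(\Q)$ \cite[\S13.3]{CTS}. In particular it contains the point with $\bt=(1,\dots,1)$ and all $\bx_i=(1,1,0)$. Together with \eqref{eq:alpha}, this gives
\begin{equation}\label{eq:CBT}
\CBT\leq\frac{\tau(\cM)}{(n-2k)\,k!},\qquad0<\tau(\cM)<\infty.
\end{equation}

\section{Points on a conic}\label{s:conics}
We need a count of the type proved by Sofos \cite{Sofos}, with a congruence condition (compare \cite[\S4]{CKRS}). Any polynomial dependence on the coefficients would suffice for large $k$, so a crude argument is enough. Put
\[
A\coloneqq208(k-1).
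\]

\begin{lemma}\label{lem:conic}
Let $\bt\in\Z^n$ be primitive with $D\neq0$, and let $C=C_{i,\bt}$. Let $q\geq1$ and $\xi\in\PP^2(\Z/q\Z)$, and write $\tau_C(\xi)$ for the measure of the adelic points of $C$ that reduce to $\xi$. For $y\geq|\bt|^A$, the number of points of $C(\Q)$ that reduce to $\xi$ and whose primitive representative satisfies $\lVert\bx\rVert_\bt\leq y$ is
\[
\tfrac12\tau_C(\xi)\,y\,\Big(1+O_q\big((|\bt|^A/y)^{1/3}\big)\Big).
\]
\end{lemma}

\begin{proof}
If $C(\Q)$ is empty, then $\tau_C=0$ by the Hasse principle, so assume otherwise. Put $R=|\bt|^{4k-4}$, so that $|\bt|^A=R^{52}$. The coefficients of $Q=Q_i$ are at most $R$ in size, and $R^{-1}|\bx|\leq\lVert\bx\rVert_\bt\leq|\bx|$.

By a theorem of Cassels \cite{Cassels}, an isotropic integral ternary form with coefficients $O(R)$ has a non-trivial integral zero $\bx_0$ of size $O(R)$. Let $\bw=(u,v)$ run over a coordinate plane not containing $\bx_0$. Projection from $\bx_0$ gives an isomorphism $\PP^1\to C$, namely
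\[
\phi(\bw)=Q(\bw)\bx_0-(\nabla Q(\bx_0)\cdot\bw)\bw=g\cdot(u^2,uv,v^2)^{\mathsf T},
\]
where $g$ is a non-singular integer matrix with entries $O(R^2)$. The entries of $g^{-1}$ are $O(R^4)$. Hence the region $\cR=\{\bw\in\R^2:\lVert\phi(\bw)\rVert_\bt\leq1\}$ has area $\gg R^{-2}$ and lies in a disc of radius $O(R^{5/2})$ about the origin.

For primitive $\bw$, the greatest common divisor $\lambda$ of the coordinates of $\phi(\bw)$ divides $\det g$. So $\lambda$ and $\phi(\bw)/\lambda\bmod q$ depend only on the class of $\bw$ modulo $M=q|\det g|\ll_qR^6$. Fix a primitive class modulo $M$. We must count its primitive vectors in $\sqrt{\lambda y}\,\cR$, a region that is bounded by $O(1)$ arcs of conics and lies in a disc of radius $\rho\asymp(R^5\lambda y)^{1/2}$. For $e\leq\rho$ coprime to $M$, the region contains $\lambda y\Vol(\cR)/(eM)^2+O(\rho/e)$ non-zero vectors of the class that are divisible by $e$. By M\"obius inversion, the count is
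\begin{equation}\label{eq:class}
\frac{\lambda y\Vol(\cR)}{M^2}\prod_{p\nmid M}(1-p^{-2})+O(\rho\log2\rho).
\end{equation}
The main term is $\gg_q\lambda yR^{-14}$ and the error is $O((R^5\lambda y)^{2/3})$. The relative error is therefore $O_q((R^{52}/y)^{1/3})$. We sum over the classes that lead to $\xi$, and divide by $2$ to account for $\pm\bw$.

It remains to identify the constant. We have $\phi^*\omega=c(u\,\dd v-v\,\dd u)$ with $c\in\Q^\times$, since both forms are generators of $\Omega^1_{\PP^1}(2)$. In polar coordinates this gives $\tau_{C,\infty}(C(\R))=|c|\Vol(\cR)$. Likewise, $\tau_{C,p}$ is the image of the measure $|c|_p|\phi(\bw)|_p^{-1}\dd\bw$ on the primitive vectors of $\Z_p^2$. Now $\prod_v|c|_v=1$, and $\prod_p|\phi(\bw)|_p^{-1}=\lambda$ on each class. So the main terms in \eqref{eq:class} add up to $\tau_C(\xi)y$.
\end{proof}

\section{Averaging over the base}\label{s:sum}
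Fix a finite set $S$ of places containing $2$ and $\infty$. For a non-zero integer $x$, let $x'$ be its largest positive divisor with no prime factor in $S$. Put $\theta=\prod_{p\notin S}\theta_p$, and define
\[
W(x,y)\coloneqq\sum_{e\mid x'}\sum_{f\mid y'}\leg ye\leg xf.
\]
If $x'y'$ is squarefree, the summand equals $\prod_{p\mid ef}(x,y)_p$. For $\bt\in\Z^n$ with $D\neq0$, formula \eqref{eq:sigma} therefore gives
\begin{equation}\label{eq:factor}
\prod_{p\notin S}\sigma_p(\bt)=\prod_{p\notin S}(1-p^{-2})^k\cdot\theta(D)\prod_{(x,y)\in\Gamma}W(x,y).
\end{equation}
We shall show that each factor $W$ contributes $2$ to the mean value.

\subsection{A single factor}
We use the following bilinear estimate \cite[Lemma 15]{FK}. If $\alpha_u$ and $\beta_v$ are bounded by $1$ and supported on odd squarefree positive integers, then for $M,N\geq1$,
\begin{equation}\label{eq:sieve}
\sum_{u\leq M}\sum_{v\leq N}\alpha_u\beta_v\leg vu\ll MN\big(M^{-1/3}+N^{-1/3}\big).
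\end{equation}
Let $W_z(x,y)$ be the part of $W(x,y)$ with $e,f\leq z$.

\begin{lemma}\label{lem:one}
Let $X,Y,z\geq2$, and let $\alpha_x,\beta_y$ be bounded by $1$. Suppose that, whenever $\alpha_x\beta_y\neq0$, we have $0<|x|\leq X$, $0<|y|\leq Y$, $\min(x',y')>z^2$ and $\prod_{v\in S}(x,y)_v=1$. Then
\[
\sum_{x,y}\alpha_x\beta_y\,\mu^2(x'y')\big(W(x,y)-2W_z(x,y)\big)\ll XYz^{-1/3}\log X\log Y.
\]
\end{lemma}

\begin{proof}
Write $x'=ee^*$ and $y'=ff^*$. Hilbert reciprocity gives $\prod_{p\mid x'y'}(x,y)_p=1$, so the terms of $W(x,y)$ indexed by $(e,f)$ and $(e^*,f^*)$ are equal. The ranges $e,f\leq z$ and $e^*,f^*\leq z$ are disjoint, and together they contribute $2W_z(x,y)$. Since $ee^*$ and $ff^*$ exceed $z^2$, the other terms are exactly those with
\[
\min(e,f^*)>z\qquad\text{or}\qquad\min(e,f^*)\leq z<\min(e^*,f).
\]

In the first range, fix $x_1=x/e$ and $y_1=y/f^*$; these determine $e^*$ and $f$. The summand is a bounded function of $e$, times a bounded function of $f^*$, times $\leg{f^*}e$. Note that the Jacobi symbol itself enforces the coprimality of $e$ and $f^*$. The sum is empty unless $X/|x_1|$ and $Y/|y_1|$ exceed $z$, so by \eqref{eq:sieve} it is $O(XYz^{-1/3}/|x_1y_1|)$. Now sum over $x_1$ and $y_1$. In the second range, fix $x/e^*$ and $y/f$, which determine $e$ and $f^*$, and argue in the same way with $\leg{e^*}f$.
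\end{proof}

\subsection{The product of all factors}
A \emph{box} is a set $\cN=\prod_{v\in S}\prod_{r=1}^nI_{v,r}\subset\prod_{v\in S}\cD_v$, where each $I_{v,r}$ is a closed ball of positive radius in $\Q_v$ contained in a single coset of $\Q_v^{\times2}$. The symbols $(x,y)_v$, for $(x,y)\in\Gamma$ and $v\in S$, are constant on a box. Let $\cN(T)$ be the set of $\bt\in\Z^n$ with $t_r/T\in I_{\infty,r}$ and $t_r\in I_{p,r}$ for all $r$ and all primes $p\in S$. Thus the $t_r$ run independently over segments of arithmetic progressions whose moduli are composed of primes in $S$, and $t_r'\gg_\cN T$.

\begin{prop}\label{prop:mean}
Let $\cN$ be a box on which
\begin{equation}\label{eq:recip}
\prod_{v\in S}(x,y)_v=1\quad\text{for all }(x,y)\in\Gamma.
\end{equation}
Then, as $T\to\infty$,
\[
\sum_{\bt\in\cN(T)}\ \prod_{p\notin S}\sigma_p(\bt)\sim2^m\Vol(\cN)\,T^n\prod_{p\notin S}\tau_p(\cG_p).
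\]
\end{prop}

\begin{proof}
By \eqref{eq:factor}, we must evaluate $\Sigma=\sum_{\bt\in\cN(T)}\theta(D)\prod_\Gamma W(x,y)$. Put $z=T^{1/(12m)}$. Implied constants may depend on $\cN$, and we use the divisor bound freely.

\medskip\noindent\emph{Step 1: shortening the factors.} We replace $W$ by $2W_z$ in one factor at a time, beginning with the $k$ pairs $(\varepsilon a_i,\varepsilon b_i)$. When treating $(x,y)$, fix all variables that occur in neither $x$ nor $y$. We claim that the rest of the summand is $\mu^2(x'y')$ times a sum of $T^{o(1)}$ products $\alpha\beta$, where $\alpha$ depends only on the variables of $x$, $\beta$ depends only on those of $y$, and both are at most $T^{o(1)}$ in size.

The weight $\theta(D)$ has this shape, being multiplicative and supported on squarefree $D'$. If $(x,y)=(-c_i,-c_j)$, then no other factor involves both the $i$-th and the $j$-th block, and the claim follows. If $(x,y)=(\varepsilon a_i,\varepsilon b_i)$, the other factors involving the $i$-th block have not yet been shortened. For squarefree $D'$ they are
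\[
W(-c_i,-c_j)=\sum_{f\mid c_j'}\leg{-1}f\psi_{j,f}(a_i)\psi_{j,f}(b_i),\qquad\psi_{j,f}(a)\coloneqq\leg af\sum_{e\mid a'}\leg{-c_j}e,
\]
and the claim follows again.

Each value of $x$ or $y$ arises from at most $T^{o(1)}$ values of its variables. So Lemma \ref{lem:one} applies with $X=T^{\deg x}$ and $Y=T^{\deg y}$. Summing over the fixed variables, we find after $m$ replacements that
\[
\Sigma=2^m\sum_{\bt\in\cN(T)}\theta(D)\prod_\Gamma W_z(x,y)+O(T^{n+o(1)}z^{-1/3}).
\]

\noindent\emph{Step 2: the non-trivial terms.} Expand the product. A term is specified by attaching to each of the $2m$ entries of $\Gamma$ a squarefree modulus ($e$ or $f$), which is at most $z$, has no prime factor in $S$, and is required to divide that entry. Consider a term in which a prime $p$ divides the modulus attached to one entry of some pair. Choose a variable $t=t_s$ in the other entry of that pair, and fix all the remaining variables. Unless it vanishes for all $t$, the summand has the form
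\[
\pm\theta(D_0t)\,\mathbf 1_{b\mid t}\leg t\ell.
\]
Here $D_0=D/t_s$, the integer $b$ has no prime factor in $S$, and $\ell\leq z^m$ is the product of the moduli attached to the entries opposite to $t_s$. These moduli are pairwise coprime, by (O1) and because $D_0'$ is squarefree. One of them is divisible by $p$. Hence $\leg\cdot\ell$ is a non-principal character.

Write $\theta(D_0t)=\theta(D_0)\sum_{d\mid t}\gamma(d)$. The function $\gamma$ is multiplicative, bounded by $1$, and supported on cubefree integers with no prime factor in $S$. It satisfies $|\gamma(l)|\leq k/l$ for primes $l\nmid D_0$. Therefore
\[
\sum_{d\leq T}|\gamma(d)|\leq T^{2/3}\sum_{d\geq1}|\gamma(d)|d^{-2/3}\ll T^{2/3+o(1)}.
\]
For each $d$, substitute $t=\operatorname{lcm}(b,d)u$. Then $u$ runs over a segment of a progression with modulus coprime to $\ell$, so the sum of $\leg u\ell$ is at most $\ell$ in size. There are at most $z^{2m}$ terms. Those with a modulus greater than $1$ thus contribute
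\[
\ll z^{2m}\cdot T^{n-1}\cdot z^mT^{2/3+o(1)}=T^{n-1/12+o(1)}.
\]

\noindent\emph{Step 3: the trivial term.} We have shown that $\Sigma=2^m\sum_{\bt\in\cN(T)}\theta(D)+o(T^n)$. For each $p\notin S$ we have $\sum_{\bt\in\cN(T)}(1-\theta_p(D))\ll T^n/p^2$. As $0\leq\theta_p\leq1$, dropping the factors $\theta_p$ with $p>p_0$ changes $\sum\theta(D)$ by $O(T^n/p_0)$. What remains is periodic in $\bt$. Applying the Chinese remainder theorem and then letting $p_0\to\infty$, we get
\[
\Sigma\sim2^m\Vol(\cN)\,T^n\prod_{p\notin S}\int_{\Z_p^n}\theta_p(D)\,\dd\bt.
\]
The proposition follows from \eqref{eq:factor} and \eqref{eq:Gp}.
\end{proof}

\section{Conclusion of the proof}\label{s:end}
Fix a thin set $\Omega\subset V(\Q)$ and a number $0<\delta<1$.

\subsection{Avoiding the thin set}
For $S$ as in Section \ref{s:sum}, let $q$ be the product of the primes in $S$. Let $\cW_S\subset\prod_{v\in S}U(\Q_v)$ consist of the points that have $D\neq0$ at each place, satisfy \eqref{eq:recip}, and are not congruent modulo $q$ to any point of $\Omega$. Put
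\[
\cW\coloneqq\cW_S\times\prod_{p\notin S}\cG_p.
\]
By construction, no rational point of $\cW$ lies in $\Omega$. The next argument is modelled on \cite[Theorem 1.2]{BL}.

\begin{lemma}\label{lem:thin}
If $S$ is large enough, then $\tau(\cW)\geq(1-\delta)\tau(\cM)$.
\end{lemma}

\begin{proof}
The Hilbert symbols of $\Gamma$ are trivial on $\cG_p$. So, outside a null set, a point of $\cM\setminus\cW$ either lies outside $\cG_p$ for some $p\notin S$, or is congruent modulo $q$ to a point of $\Omega$. By Lemma \ref{lem:finite}, the measure of the first set tends to $0$ as $S$ grows.

For the second set we use a theorem of Serre \cite[Theorem 3.6.2]{Serre}, together with the Lang--Weil estimate (see also \cite[Lemma 3.8]{BL}). They show that $\Omega$ is a finite union of sets $\Omega_j$ with the following property: for some $c<1$ and infinitely many $p$, the reduction of $\Omega_j$ modulo $p$ has at most $cp^{\dim V}$ elements. As $p\to\infty$, there are $(1+o(1))p^{\dim V}$ smooth points modulo $p$, the disc above each has measure $(1+o(1))p^{-\dim V}$, and $\tau_p$ has total mass $1+o(1)$. So for infinitely many $p$, the points congruent modulo $p$ to an element of $\Omega_j$ form a proportion at most $(1+c)/2$ of $U(\Q_p)$. Since $\tau$ is a finite product measure, the measure of the second set also tends to $0$.
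\end{proof}

Fix such a set $S$. In what follows, $\sum_\bt$ runs over the points of $\PP^{n-1}(\Q)$ with $D\neq0$, each represented by one primitive integer vector.

\begin{lemma}\label{lem:base}
There is $T_0\geq1$ such that, for all $T\geq T_0$,
\[
\sum_{|\bt|\leq T}\tau_\bt(\cW)\geq(1-\delta)\,2^m\tau(\cW)\frac{T^n}n.
\]
\end{lemma}

\begin{proof}
For $(\bt_v)_{v\in S}$ with $D\neq0$ at each place, let $F((\bt_v)_v)$ be the measure of the fibre of $\cW_S$ with respect to $\prod_{v\in S}\tau_{\bt_v,v}$. The function $F$ is continuous, because over $D\neq0$ the map $\pi$ is smooth and proper and the set $\cW_S$ is open and closed. It is invariant under scaling, and it vanishes unless \eqref{eq:recip} holds. By the definitions and \eqref{eq:tau},
\[
\tau_\bt(\cW)=F(\bt)\prod_{p\notin S}\sigma_p(\bt),\qquad\tau(\cW)=\frac n2\prod_{p\notin S}\tau_p(\cG_p)\int_{\prod_{v\in S}\cD_v}F.
\]
Choose finitely many disjoint boxes $\cN$, each with $\min_\cN F>0$, such that the lower Riemann sum $\sum_\cN\Vol(\cN)\min_\cN F$ exceeds $(1-\delta)\int F$. A vector $\bt\in\cN(T)$ with $\prod_{p\notin S}\sigma_p(\bt)\neq0$ is primitive and has $|\bt|\leq T$. Each point of $\PP^{n-1}(\Q)$ has two primitive representatives. The lemma now follows by applying Proposition \ref{prop:mean} to each box.
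\end{proof}

\subsection{Comparing the constants}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We use partial summation in the following form. If two measures on $(0,\infty)$ satisfy $\nu_1((0,y])\geq\nu_2((0,y])$ for all $y$, then $\int f\,\dd\nu_1\geq\int f\,\dd\nu_2$ for every non-increasing $f\geq0$.

Choose $y_0=y_0(q,\delta)\geq1$ so that the count in Lemma \ref{lem:conic} is at least $\frac12(1-\delta)\tau_C(\xi)y$ whenever $y\geq y_0|\bt|^A$. Apart from the condition modulo $q$, membership of $\cW$ depends only on the image in the base. The fibre of $\cW$ over a rational point $\bt$ is therefore a disjoint union of products of residue classes $\xi_1,\dots,\xi_k$ modulo $q$ on the $k$ conics. On each product we apply partial summation to one conic at a time. It follows that the fibre contains at least
\[
(1-\delta)^k2^{-k}\tau_\bt(\cW)J(|\bt|)
\]
rational points of $\cW$ of height at most $B$, where
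\[
J(T)\coloneqq\Vol\{(y_1,\dots,y_k)\in\R^k:y_i\geq y_0T^A,\ T^ny_1\cdots y_k\leq B\}.
\]
The function $J$ is non-increasing. Partial summation and Lemma \ref{lem:base} give
\[
N_\Omega(B)\geq(1-\delta)^{k+1}2^{m-k}\tau(\cW)\int_{T_0}^\infty J(T)\,T^{n-1}\,\dd T.
\]
After the substitutions $y_i=T^Au_i$ for $1\leq i\leq k$ and $u_0=T^{n+kA}$, the integral becomes
\[
\frac{\Vol\{u_0\geq T_0^{n+kA},\ u_1,\dots,u_k\geq y_0,\ u_0u_1\cdots u_k\leq B\}}{n+kA}\sim\frac{B(\log B)^k}{(n+kA)\,k!}.
\]
We have $m-k=k(k-1)/2$. Using Lemma \ref{lem:thin} and letting $\delta\to0$, we conclude that
\begin{equation}\label{eq:final}
\liminf_{B\to\infty}\frac{N_\Omega(B)}{B(\log B)^k}\geq\frac{2^{k(k-1)/2}\,\tau(\cM)}{(n+kA)\,k!}=\kappa_{k,n}\frac{\tau(\cM)}{(n-2k)\,k!}.
\end{equation}
The theorem follows from \eqref{eq:CBT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $\kappa_{k,4k}=2^{k(k-1)/2}/(104k-102)$. This equals $1024/418>2$ at $k=5$ and increases from then on, which proves (1).

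Since $46>2\cdot5^2-5$, Lemmas \ref{lem:basic}, \ref{lem:pic} and \ref{lem:terminal} show that $V_{5,46}$ is a terminal Gorenstein Fano variety whose smooth locus is geometrically simply connected. By \eqref{eq:final}, no thin set contains all its rational points. Finally, $\kappa_{5,46}=1024\cdot36/4206>8$, which proves (2).
\end{proof}

\begin{remark}
Batyrev and Tschinkel originally took the closure of the rational points in a proper model, which can have larger measure than $\overline{U(\Q)}$. As observed in \cite[Theorem 9.2]{CKRS}, this does not rescue the prediction once local conditions are imposed. Our argument shows this too. Let $\mathcal A\subset U(\Ad)$ be defined by requiring that, up to scaling, $t_1,\dots,t_{4k}$ are positive at $\infty$, are $1$ modulo $8$ at $2$, and are units at the odd primes $p\leq p_0$, with $\bt$ integral at these primes. Since $(-1,-1)_2(-1,-1)_\infty=1$, Lemmas \ref{lem:local} and \ref{lem:finite} give $\tau(\mathcal A\cap\cM)=(1+O(1/p_0))\tau(\mathcal A)$. These conditions depend only on $\bt$ and are open and closed over $D\neq0$, so they may be added to the definition of $\cW_S$. Then \eqref{eq:final} holds for the rational points in $\mathcal A$, with $\tau(\mathcal A\cap\cM)$ in place of $\tau(\cM)$. If $\kappa_{k,n}>2$ and $p_0$ is large, their number is more than twice the prediction formed with the full measure $\tau(\mathcal A)$.
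\end{remark}

\end{document}
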